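\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[The optimal exponent for moving targets]{The optimal exponent in the inhomogeneous Thue--Roth inequality with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

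\subjclass[2020]{Primary 11J68; Secondary 11J87}
\keywords{Inhomogeneous approximation, moving targets, pseudo-Pisot number, Subspace Theorem}

\begin{abstract}
Let $u$ vary in a finitely generated group of non-zero algebraic numbers, and let $\delta\ne0$ and $\beta\notin\Q$ be algebraic. By work of Kumar and Bhat, the inequality
$$
0<|\delta qu+\beta-p|<H(u)^{-\eps}|q|^{-\kappa}
$$
has finitely many solutions $(u,q,p)$, with $p,q$ integers, when $\kappa=[\Q(u):\Q]+\eps$. We prove this with $\kappa=2$, whatever the degree of $u$, and we show that $2$ is best possible. More precisely, for every $\kappa>1$, all but finitely many solutions belong to two explicit families, one coming from pseudo-Pisot numbers and the other from real quadratic fields. We also treat rational $\beta$, and we allow $\delta$ and $\beta$ to vary with small height. A transcendence criterion is given as an application.
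\end{abstract}
\maketitle

\section{Introduction}

Throughout, algebraic numbers are regarded as complex numbers, $H$ is the absolute Weil height, and $\|x\|=\min_{p\in\Z}|x-p|$. An algebraic number is \emph{pseudo-Pisot} if it has modulus greater than $1$, its other conjugates have modulus less than $1$, and its trace is a rational integer.

Mahler \cite{mahler} proved in 1957 that $\|\alpha^n\|$ cannot be exponentially small infinitely often when $\alpha>1$ is rational and not an integer. Corvaja and Zannier \cite{corv} determined all the real algebraic $\alpha>1$ with this property. They did so by means of a Thue--Roth inequality in which the target moves in a finitely generated group $\Gamma\subset\overline\Q^\times$. Fix algebraic numbers $\delta\neq0$ and $\beta$, and $\eps>0$, and consider
\begin{equation}\label{old}
0<|\delta qu+\beta-p|<\frac1{H(u)^\eps|q|^{d+\eps}},\qquad d=[\Q(u):\Q].
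\end{equation}
Here and below, a \emph{solution} is a triple $(u,q,p)\in\Gamma\times(\Z\setminus\{0\})\times\Z$. The Main Theorem of \cite{corv} says that, for $\beta=0$, there are only finitely many solutions such that $|\delta qu|>1$ and $\delta qu$ is not pseudo-Pisot. Kumar \cite[Theorem 1.1]{kumar} showed that for irrational $\beta\in(0,1)$ the pseudo-Pisot condition is not needed. Recently Bhat \cite[Theorem 2]{bhat} extended this to all algebraic $\beta\notin\Q$ and removed the condition $|\delta qu|>1$. For extensions of \cite{corv} to sums of several terms, see \cite{kul,KP,NKR}.

In the theorems of Corvaja--Zannier, Kumar and Bhat, the exponent of $q$ grows with the degree of the target, whereas for a fixed target it is $1+\eps$. Our first result removes the dependence on the degree.

\begin{theorem}\label{thm1}
Let $\Gamma\subset\overline\Q^\times$ be a finitely generated group, let $\delta\ne0$ and $\beta\notin\Q$ be algebraic numbers, and let $\eps>0$. Then the inequality
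\begin{equation}\label{two}
0<|\delta qu+\beta-p|<\frac1{H(u)^\eps q^2}
\end{equation}
has only finitely many solutions.
\end{theorem}

For every $\beta$, this becomes false for suitable $\Gamma,\delta,\eps$ if $2$ is replaced by a smaller number, even under the condition $|\delta qu|>1$. We can nevertheless go down to Roth's exponent, by identifying the solutions which appear on the way.

\begin{theorem}\label{thm2}
Let $\Gamma,\delta,\beta,\eps$ be as in Theorem \ref{thm1}, and let $\kappa>1$. Write $\theta=\delta u$. Then all but finitely many solutions of
\begin{equation}\label{main}
0<|\delta qu+\beta-p|<\frac1{H(u)^\eps|q|^{\kappa}}
\end{equation}
have one of the following properties.
\begin{itemize}
\item[(I)] We have $|\theta|<1$, and $(p-\beta)/\theta$ is a pseudo-Pisot number with trace $q$. It lies in $\Q(u)$, and its degree $e$ satisfies $e\ge2$ and $e/(e-1)>\kappa$.
\item[(II)] The field $\Q(\beta)$ equals $\Q(\theta)$ and is a real quadratic subfield of $\Q(u)$. If $\theta'$ denotes the conjugate of $\theta$, then
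$$
q\theta+\beta-p=(\beta+r)(\theta'/\theta)^m
$$
for some $r\in\Q$ and some integer $m\ne0$ with $2|m|/(2|m|-1)>\kappa$.
\end{itemize}
\end{theorem}

Examples at the end of the paper show that both families occur and that the bounds on $e$ and $|m|$ are sharp. The range $\kappa>1$ cannot be enlarged. Indeed, if $1,\delta,\beta$ are real and linearly independent over $\Q$, a theorem of Minkowski \cite[Chapter III]{cassels} gives infinitely many solutions with $u=1$ and $\kappa=1$.

Neither (I) nor (II) can hold when $u\in\Q$, so Theorems \ref{thm1} and \ref{thm2} contain the results of Kumar and Bhat on \eqref{old}. If $d>1$ and $l$ is the least prime factor of $d$, we obtain finiteness with the exponent $l/(l-1)$. If $\beta$ is not real quadratic and we restrict to $|\delta u|\ge1$, we obtain finiteness with the exponent $1+\eps$.

The same proof covers the remaining values of $\beta$.

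\begin{theorem}\label{thm3}
Let $\Gamma,\delta,\eps,\kappa,\theta$ be as in Theorem \ref{thm2}, and let $\beta\in\Q$. Then all but finitely many solutions of \eqref{main} with $p\ne\beta$ satisfy \textup{(I)} or one of the following.
\begin{itemize}
\item[(III)] The number $q\theta$ has trace $p-\beta$ and modulus greater than $1$, and its other conjugates have modulus less than $1$.
\item[(IV)] The number $\theta$ is real quadratic, and
$$
\frac{p-\beta}q=\frac{\theta^{n+1}-(\theta')^{n+1}}{\theta^n-(\theta')^n}
$$
for some integer $n$ with $|n|\ge2$ and $|n|/(|n|-1)>\kappa$.
\end{itemize}
In particular, the Main Theorem of \cite{corv} holds with $q^2$ in place of $|q|^{d+\eps}$.
\end{theorem}

As in \cite{kul,KP}, the coefficients may vary with small height.

\begin{theorem}\label{thm4}
Given $\Gamma,\eps,\kappa$ as above and a number field $L$, there is a constant $c$ with the following property. For all $\delta\in L^\times$ and $\beta\in L$, the finitely many solutions left aside in Theorems \ref{thm2} and \ref{thm3} satisfy
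$$
H(u)|q|\le\bigl(2H(\delta)H(\beta)\bigr)^c .
$$
\end{theorem}

The constant $c$ is ineffective. Kumar \cite[Theorem 1.2]{kumar} deduced from his theorem a transcendence criterion involving $\|\delta\alpha^n+\beta\|$. We can insert an arbitrary integer multiplier, with Roth's exponent.

\begin{corollary}\label{cor}
Let $\alpha>1$ be real, let $\delta\ne0$ and $\beta\notin\Q$ be algebraic, and let $\eps>0$. Suppose that
$$
0<\|\delta q\alpha^n+\beta\|<2^{-\eps n}q^{-1-\eps}
$$
for infinitely many pairs $(n,q)$ of positive integers. Then either $\alpha$ is transcendental, or $\Q(\beta)$ is a real quadratic field containing $\alpha^j$ for some $j\ge1$.
\end{corollary}

The proof has two parts. In \cite{corv,kumar} the Subspace Theorem is applied to a point having one coordinate $p$ and $d$ coordinates $q\sigma(u)$, which accounts for the factor $q^d$. We keep the idea of \cite{corv} of conjugating the inequality to every archimedean place, but we multiply $p$, $q$ and $1$ by large sets of monomials in $S$-units, so that $p$ and $q$ occur almost equally often. This reduces the problem to one about Laurent polynomials. We then solve that problem by a convexity argument on their supports. The first device is modelled on the work of Corvaja and Zannier \cite{CZ02,CZ05} and Levin \cite{levin} on quotients and greatest common divisors.

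\section{Preliminaries}

Let $K\subset\mathbb C$ be a finite Galois extension of $\Q$ with group $\cG$, and let $M_\infty$ be its set of archimedean places. We normalize the absolute values of $K$ so that the product formula holds and $H(x)=\prod_v\max\{1,|x|_v\}$. For $v\in M_\infty$ we choose $\rho_v\in\cG$ such that $|\rho_vx|_v=|x|^{1/\#M_\infty}$ for all $x\in K$. For a vector $\mathbf x$ we put $\|\mathbf x\|_v=\max_i|x_i|_v$ and $H(\mathbf x)=\prod_v\|\mathbf x\|_v$. Let $S\supset M_\infty$ be a finite $\cG$-stable set of places. We use the Subspace Theorem in the following form; see \cite[Chapter 7]{bomb}.

\begin{theorem}[Schmidt, Schlickewei]\label{subspace}
Let $m\ge2$ and $\eps>0$. For $v\in S$, let $L_{v,1},\dots,L_{v,m}$ be independent linear forms in $m$ variables over $K$. Then the non-zero $\mathbf x\in K^m$ with
$$
\prod_{v\in S}\prod_{i=1}^m\frac{|L_{v,i}(\mathbf x)|_v}{\|\mathbf x\|_v}\le H(\mathbf x)^{-m-\eps}
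$$
lie in a finite union of proper subspaces of $K^m$.
\end{theorem}

To avoid passing repeatedly to subsequences, we fix a non-principal ultrafilter on $\mathbb N$. A property holds for \emph{almost all} $s$ if it holds on a member of the ultrafilter. Limits in $s$ are taken along the ultrafilter, and sequences which agree for almost all $s$ are identified. We also fix positive reals $N_s\to\infty$. For sequences $z=(z_s)$ in $K$, define
\begin{gather*}
\KK=\Bigl\{z:\lim\frac{\log H(z_s)}{N_s}<\infty\Bigr\},\qquad
\FF=\Bigl\{z:\lim\frac{\log H(z_s)}{N_s}=0\Bigr\},\\
\cO=\Bigl\{z\in\KK:\lim\frac1{N_s}\sum_{v\notin S}\log\max\{1,|z_s|_v\}=0\Bigr\}.
\end{gather*}
Then $\FF$ and $\KK$ are fields, $\cO$ is a ring, and $K\subset\FF\subset\cO\subset\KK$. The group $\cG$ acts termwise on each of them, and \emph{invariant} will mean fixed by $\cG$. For $z\in\KK$ put
$$
\lambda_v(z)=\lim\frac{\log|z_s|_v}{N_s},\qquad\lambda(z)=\lim\frac{\log|z_s|}{N_s}.
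$$
These are finite for $z\ne0$, equal $-\infty$ at $0$, and vanish on $\FF^\times$. They turn products into sums, and their value at a sum is at most the largest of their values at the summands. Moreover,
\begin{equation}\label{arch}
\sum_{v\in M_\infty}\lambda_v(\rho_vz)=\lambda(z).
\end{equation}

The first lemma is a form of the theorem of Ru and Vojta \cite{RV} on slowly moving targets. The passage from $K$ to $\FF$ goes back to Steinmetz \cite{stein}.

\begin{lemma}\label{bases}
Let $V\subset\cO$ be a finite-dimensional $\FF$-vector space, and for each $v\in S$ let $\cB_v$ be a basis of $V$. Then
$$
\Sigma:=\sum_{v\in S}\sum_{b\in\cB_v}\lambda_v(b)\ge0.
$$
\end{lemma}

\begin{proof}
We first prove the statement with $K$ in place of $\FF$. Let $\mathbf z=(z_1,\dots,z_m)$ be a basis of $V$. For $m=1$ the product formula suffices. Let $m\ge2$, write the elements of $\cB_v$ as $L_{v,i}(\mathbf z)$, and suppose that $\Sigma<0$. Since $z_i\in\cO$, for almost all $s$ the double product of Theorem \ref{subspace} at $\mathbf z_s$ is at most $\exp(\Sigma N_s/2)H(\mathbf z_s)^{-m}$, and $\log H(\mathbf z_s)=O(N_s)$. Hence almost all $\mathbf z_s$ lie in a finite union of proper subspaces, and therefore almost all lie in one of them. This contradicts the independence of the $z_i$.

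Now let $V$ be an $\FF$-space with basis $z_1,\dots,z_m$. Consider the finitely many coordinates of the elements of the $\cB_v$ in this basis. Let $W_j\subset\FF$ be the $K$-span of the products of at most $j$ of them, with repetitions allowed. Its dimension $w_j$ is non-decreasing and grows at most polynomially, so $\liminf w_{j+1}/w_j=1$. The products $fb$, with $f$ in a basis of $W_j$ and $b\in\cB_v$, are $K$-independent elements of $\bigoplus_iW_{j+1}z_i$. Complete them to a $K$-basis of this space by $m(w_{j+1}-w_j)$ elements $gz_i$ with $g\in W_{j+1}$. As $\lambda_v$ vanishes on $\FF^\times$, the first part gives $w_j\Sigma+O(w_{j+1}-w_j)\ge0$, with an implied constant independent of $j$. Thus $\Sigma\ge0$.
\end{proof}

We call the units of $\cO$ \emph{monomials}. By the product formula, the \emph{exponent} $[t]=(\lambda_v(t))_{v\in S}$ of a monomial $t$ lies in
$$
X=\Bigl\{x\in\mathbb R^S:\sum_{v\in S}x(v)=0\Bigr\}.
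$$
The homomorphism $t\mapsto[t]$ has kernel $\FF^\times$, and it is onto $X$ by Dirichlet's $S$-unit theorem. It commutes with $\cG$, which acts on $X$ by permuting coordinates. Let $\ell$ be the linear form on $X$ with $\ell([t])=\lambda(t)$; it is $\#M_\infty$ times the coordinate at the place given by $K\subset\mathbb C$. The next lemma is a version of Evertse's theorem on sums of $S$-units \cite{evertse}; compare \cite{GW,kul}.

\begin{lemma}\label{gauss}
Monomials $t_1,\dots,t_m$ with distinct exponents are linearly independent over $\FF$, and $\lambda_v(t_1+\dots+t_m)=\max_i\lambda_v(t_i)$ for every $v\in S$.
\end{lemma}

\begin{proof}
Suppose first that they are independent. Apply Lemma \ref{bases} with the basis $t_1,\dots,t_m$ at every place, except that at $v$ we replace $t_i$ by $t_1+\dots+t_m$. We get $\lambda_v(t_1+\dots+t_m)\ge\lambda_v(t_i)$, which gives the formula. If they were dependent, then after scaling and renumbering we would have $t_1=t_2+\dots+t_j$ with $t_2,\dots,t_j$ independent. Then $\lambda_v(t_1)\ge\lambda_v(t_2)$ for all $v\in S$. Both sides have sum $0$ over $S$, so $[t_1]=[t_2]$, a contradiction.
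\end{proof}

Let $R\subset\cO$ be the ring of finite sums of monomials. Its units are the monomials. By Lemma \ref{gauss}, each $f\in R$ is uniquely a finite sum $\sum_{x\in X}f_x$, where $f_x$ is zero or a monomial of exponent $x$. Put $\supp f=\{x:f_x\ne0\}$. We have $\sigma(f_x)=(\sigma f)_{\sigma x}$ for $\sigma\in\cG$, and
\begin{equation}\label{max}
\lambda_v(f)=\max_{x\in\supp f}x(v),\qquad\lambda(f)=\max_{x\in\supp f}\ell(x).
\end{equation}
If $Y\subset X$ is a finitely generated subgroup, the elements supported in $Y$ form a Laurent polynomial ring $R_Y$ over $\FF$ in finitely many variables. Finally, let
$$
X^+=\Bigl\{x\in X:\sum_{v\in M_\infty}x(v)\ge0\Bigr\}=\Bigl\{x\in X:\sum_{\sigma\in\cG}\ell(\sigma x)\ge0\Bigr\}.
$$
Every $\cG$-orbit in $X^+$ contains a point where $\ell\ge0$. If $f\in R$ and $\lambda_v(f)\le0$ for all finite $v\in S$, then $\supp f\subset X^+$. Also, by \eqref{max},
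\begin{equation}\label{norm}
\sum_{\sigma\in\cG}\lambda(\sigma f)\ge0\qquad\text{if }f\ne0\text{ and }\supp f\subset X^+.
\end{equation}

We now allow linear forms with coefficients in $R$, whose heights need not be small.

\begin{lemma}\label{boxes}
Let $z_1,\dots,z_m\in\cO$. For $v\in S$, let $z_{v,1}=z_1+\sum_{i\ge2}c_{v,i}z_i$ with $c_{v,i}\in R$, and let $z_{v,i}=z_i$ for $i\ge2$. Assume that no $z_{v,i}$ is zero.
\begin{itemize}
\item[(i)] If the $z_i$ are linearly independent over $\Frac R$, then
$$\sum_{v\in S}\sum_{i=1}^m\lambda_v(z_{v,i})\ge0.$$
\item[(ii)] Suppose that they span a space of dimension $m-1$ over $\Frac R$. Then the $R$-module of relations among them is generated by one vector $\mathbf a=(a_1,\dots,a_m)\in R^m$. For any such generator, put $a_{v,1}=a_1$ and $a_{v,i}=a_i-c_{v,i}a_1$ for $i\ge2$, so that $\sum_ia_{v,i}z_{v,i}=0$. Then, for every choice of indices $j(v)$,
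$$
\sum_{v\in S}\lambda_v(a_{v,j(v)})\le\sum_{v\in S}\sum_{i\ne j(v)}\lambda_v(z_{v,i}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We start with (ii). Take a non-zero relation. Its entries lie in some factorial ring $R_Y$, and dividing by their greatest common divisor gives a relation $\mathbf a$. The relations are the solutions $(f_i)$ of the equations $a_if_j=a_jf_i$. The solutions in $R_Y^m$ form the module $R_Y\mathbf a$. Splitting a solution in $R^m$ according to the cosets of $Y$, we see that it lies in $R\mathbf a$.

Now let $\mathbf a$ be any generator. We may assume that all $a_{v,j(v)}$ are non-zero. Choose a finitely generated $Y$ with all $a_i,c_{v,i}\in R_Y$, identify $Y$ with $\Z^g$, and choose a monomial $t^y$ of exponent $y$ for each $y\in Y$. Let $Y_T=\Z^g\cap[-T,T]^g$, and fix an integer $b$ such that $Y_b$ contains the supports of the $a_i$ and $c_{v,i}$. For a large integer $T$, let
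$$
W=\{(f_i)\in R^m:\ \supp f_1\subset Y_T,\ \ \supp f_i\subset Y_{T+b}\text{ for }i\ge2\}.
$$
Define $\pi,\pi_v:W\to\cO$ by $\pi(f)=\sum f_iz_i$ and $\pi_v(f)=\sum f_iz_{v,i}$. The map
$$
\Psi_v(f)=(f_1,f_2-c_{v,2}f_1,\dots,f_m-c_{v,m}f_1)
$$
is an automorphism of $W$, and $\pi=\pi_v\Psi_v$. Hence all the $\pi_v$ have the same image $V$.

Let $Z=\{y\in Y:t^y\mathbf a\in W\}$, so that $Y_{T-b}\subset Z\subset Y_{T+2b}$. If $f\in R$ and $f\mathbf a\in W$, then $f\in R_Y$. Since the highest and the lowest degrees in each variable add under multiplication, we even have $\supp f\subset Z$. Thus the vectors $t^y(a_{v,1},\dots,a_{v,m})$, $y\in Z$, form an $\FF$-basis of $\ker\pi_v$.

Order $Y$ by the value of $y(v)$, breaking ties lexicographically, and let $y_v$ be the largest element of $\supp a_{v,j(v)}$. Then $y_v(v)=\lambda_v(a_{v,j(v)})$. The space $W$ has a basis consisting of vectors with a single non-zero entry $t^y$. Delete from it the vectors with entry $t^{y+y_v}$, $y\in Z$, in position $j(v)$; these do belong to the basis, because $\ker\pi_v\subset W$. Looking at the leading term in position $j(v)$, we see that every non-zero element of $\ker\pi_v$ involves a deleted vector. Counting dimensions, we conclude that $\pi_v$ maps the remaining vectors to a basis $\cB_v$ of $V$.

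Apply Lemma \ref{bases}. The sets $Y_T$, $Y_{T+b}$ and $Z$ do not depend on $v$, and $\sum_{v\in S}y(v)=0$ for every $y\in Y$. So we obtain
$$
\sum_{v\in S}\Bigl(\#Y_T\,\lambda_v(z_{v,1})+\#Y_{T+b}\sum_{i\ge2}\lambda_v(z_{v,i})-\#Z\,\lambda_v(a_{v,j(v)}z_{v,j(v)})\Bigr)\ge0.
$$
Dividing by $\#Y_T$ and letting $T\to\infty$ proves (ii). In case (i) the maps $\pi_v$ are injective, and the same argument applies with $Z$ empty.
\end{proof}

The following consequence is close to results in \cite{CZ02,CZ05,levin,GW}.

\begin{lemma}\label{quot}
We have $\cO\cap\Frac R=R$.
\end{lemma}

\begin{proof}
Let $0\ne z\in\cO\cap\Frac R$, and let $a_1z+a_2=0$ generate the relations between $z$ and $1$. Lemma \ref{boxes}(ii), with $c_{v,2}=0$ and $j(v)=1$, gives $\sum_{v\in S}\lambda_v(a_1)\le0$. If $x\in\supp a_1$, then $x(v)\le\lambda_v(a_1)$ for all $v$ and $\sum x(v)=0$, so $x(v)=\lambda_v(a_1)$ for all $v$. Hence $a_1$ is a monomial and $z\in R$.
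\end{proof}

\section{A key lemma for the proof of Theorem \ref{thm2}}

In this section $\theta$ is a fixed monomial and $\chi=[\theta]$. Let $\cH\subset\cG$ be the stabilizer of $\chi$, and let $\sigma_1=1,\sigma_2,\dots,\sigma_e$ represent its left cosets. If $z\in\KK$ is fixed by $\cH$, we write $z^{(i)}=\sigma_iz$, and also $z'=z^{(2)}$ when $e=2$.

Let $P,Q\in\KK$ be invariant, let $\gamma\in\FF$, and put $D=Q\theta+\gamma-P$. We call the triple $(P,Q,\gamma)$ \emph{admissible} if
$$
Q\ne0,\qquad P\ne\gamma,\qquad D\ne0,\qquad\lambda(D)+\lambda(Q)<0.
$$
We single out three types of admissible triples.

\smallskip
\noindent\emph{Type} (a). The element $\gamma$ is invariant, $\theta$ is fixed by $\cH$, and
$$
P-\gamma=\sum_{i=1}^eQ\theta^{(i)},\qquad\lambda(Q\theta)>0>\lambda(Q\theta^{(i)})\quad(i\ge2).
$$

\noindent\emph{Type} (b). The element $\zeta=(P-\gamma)/\theta$ is fixed by $\cH$, we have $\lambda(\theta)<0$ and $(e-1)\lambda(D)+e\lambda(Q)\ge0$, and
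$$
Q=\sum_{i=1}^e\zeta^{(i)},\qquad\lambda(\zeta)>0>\lambda(\zeta^{(i)})\quad(i\ge2).
$$

\noindent\emph{Type} (c). We have $e=2$, and $\theta$ and $\gamma$ are fixed by $\cH$. With $\omega=\theta'/\theta$, there is an integer $n$ such that
$$
|n|\ge2,\qquad\lambda(\omega^n)<0,\qquad(|n|-1)\lambda(D)+|n|\lambda(Q)\ge0.
$$
If $\gamma=\gamma'$, then $D=\omega^nD'$. If $\gamma\ne\gamma'$, then $n$ is even and
$$
D-\omega^nD'=(\gamma-\gamma')\omega^{n/2}.
$$

Since $D\ne0$, each type forces $e\ge2$.

\begin{lemma}\label{key}
Let $p,q\in\KK$ be sequences of rational integers and let $\beta\in\FF$. If $(p,q,\beta)$ is admissible, then it is of type \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{lemma}

We first prove a statement about finite subsets of $X$, then the analogue of Lemma \ref{key} for elements of $R$, and finally the lemma itself. Put
$$
\chi_i=\sigma_i\chi,\qquad\ell_i(x)=\frac1{\#\cH}\sum_{\sigma\in\sigma_i\cH}\ell(\sigma^{-1}x),\qquad\mu_{ik}=\ell(\chi)-\ell_i(\chi_k).
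$$
Then $\mu_{ii}=0$, and $\sum_i\ell_i\ge0$ on $X^+$. The group $\cG$ permutes the indices transitively, and $\mu_{ik}$ is unchanged when an element of $\cG$ acts on both indices.

\begin{lemma}\label{comb}
Let $h,h^*\ge0$ satisfy $h^*-h=\ell(\chi)$, and put
$$
w=h+h^*,\qquad\xi_i=h-\ell_i,\qquad\eta_i=h^*-\ell_i.
$$
Let $\cP,\cQ\subset X^+$ be finite and non-empty, and let $\cD_i$ be the symmetric difference of $\cP$ and $\cQ+\chi_i$. Assume that, for every $i$,
\begin{equation}\label{hyp}
\xi_i\ge0\text{ on }\cQ,\qquad\eta_i\ge0\text{ on }\cP,\qquad\eta_i>w\text{ on }\cD_i.
\end{equation}
Then every vertex $y$ of the convex hull of $\cP$ satisfies $\eta_k(y)\le w/2$ for some $k$. If $e\ge2$, then $\eta_i<w$ on $\cP\cap(\cQ+\chi_i)$ for every $i$, and one of the following holds.
\begin{itemize}
\item[(i)] $\cP$ is the disjoint union of the sets $\cQ+\chi_i$.
\item[(ii)] $\cQ$ is the disjoint union of the sets $\cP-\chi_i$.
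\item[(iii)] $e=2$ and, with $\nu=\chi_2-\chi_1$, we have $\cD_1=\cD_2+n\nu$ for an integer $n$ with $|n|\ge2$ and $\ell_1(n\nu)<0$. The set $\cD_1$ lies in $\cP+\Z\nu$ and has at most one point in each coset of $\Z\nu$. The set $\cQ$ contains an arithmetic progression of $|n|$ terms with difference $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall use the identity
\begin{equation}\label{shift}
\eta_i(x+\chi_k)=\xi_i(x)+\mu_{ik}
\end{equation}
and the following consequence of $\cP,\cQ\subset X^+$:
\begin{equation}\label{budget}
\sum_{i=1}^e\bigl(\xi_i(x)+\eta_i(y)\bigr)\le ew\qquad(x\in\cQ,\ y\in\cP).
\end{equation}
All $2e$ terms in \eqref{budget} are non-negative.

Call a linear form $\phi$ on $X$ \emph{generic} if it is injective on $\cP\cup\bigcup_i(\cQ+\chi_i)$. For such a form, let $x\in\cQ$ and $y\in\cP$ be the points where it is largest, and put
$$
I_+=\{i:\phi(x+\chi_i)>\phi(y)\},\qquad I_-=\{i:\phi(x+\chi_i)<\phi(y)\}.
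$$
If $i\in I_+$, then $x+\chi_i\notin\cP$, so $\xi_i(x)>w$. If $i\in I_-$, then $y\notin\cQ+\chi_i$, so $\eta_i(y)>w$. By \eqref{budget} some index $k$ lies in neither set. Then $y=x+\chi_k$, and $k$ is unique. Since $e-1$ terms of \eqref{budget} exceed $w$, the remaining terms have sum at most $w$. In particular $2\eta_k(y)=\xi_k(x)+\eta_k(y)\le w$. Every vertex of the convex hull of $\cP$ maximizes some generic form, so the first assertion follows. We also get $\eta_i(y)\le w$ for $i\in I_+$ and $\xi_i(x)\le w$ for $i\in I_-$. By \eqref{shift},
\begin{equation}\label{signs}
I_+=\{i:\phi(\chi_i)>\phi(\chi_k)\}=\{i:\mu_{ik}<0\},\qquad I_-=\{i:\mu_{ik}>0\}.
\end{equation}
From now on let $e\ge2$.

\medskip
\noindent\textbf{Claim 1.} \emph{The number $r=\#I_+$ is independent of $\phi$, and equals $0$ or $e-1$.}
\smallskip

Suppose that two generic forms give values $r_1>r_2$. The point $x$ of the first and the point $y$ of the second satisfy $\sum\xi_i(x)>r_1w$ and $\sum\eta_i(y)\ge(e-1-r_2)w\ge(e-r_1)w$. This contradicts \eqref{budget}, so $r$ is constant. Therefore, whenever $\phi$ is generic and $\{i:\phi(\chi_i)>\phi(\chi_1)\}$ has $r$ elements, we have $k=1$. By \eqref{signs} this set is then $\{i:\mu_{i1}<0\}$, which does not depend on $\phi$.

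The $\chi_i$ are distinct points on a sphere centred at $0$ in $\mathbb R^S$. Thus no three are collinear, and the form $\phi_0=\langle\chi_1,\cdot\rangle$ satisfies $\phi_0(\chi_1-\chi_i)>0$ for $i\ge2$. So there is a linear form $\psi$ for which the $e-1$ numbers
$$
\psi_i=\psi(\chi_i-\chi_1)/\phi_0(\chi_1-\chi_i)\qquad(i\ge2)
$$
are distinct. For $\phi=\pm\psi+c\phi_0$, the sign of $\phi(\chi_i)-\phi(\chi_1)$ is that of $\pm\psi_i-c$. Choose the sign and the real number $c\ne\pm\psi_i$ suitably, and perturb $\phi$ slightly to make it generic. In this way $\{i:\phi(\chi_i)>\phi(\chi_1)\}$ can be made to consist of the indices of the $r$ largest $\psi_i$, or of the $r$ smallest. These two sets must coincide, so $r=0$ or $r=e-1$. This proves Claim 1.

\medskip
The hypotheses are preserved by the substitution
\begin{equation}\label{sym}
(\cP,\cQ,\chi,h,h^*)\longmapsto(\cQ,\cP,-\chi,h^*,h),
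\end{equation}
which exchanges $\xi_i$ with $\eta_i$ and $I_+$ with $I_-$, and replaces $\cD_i$ by $\cD_i-\chi_i$. We first treat the case $r=0$.

Each $\chi_k$ maximizes some generic form on $\{\chi_1,\dots,\chi_e\}$, so \eqref{signs} gives
$$
\mu:=\min_{i\ne k}\mu_{ik}>0.
$$
There is a point $y\in\cP$ with $\sum\eta_i(y)>(e-1)w$. Hence \eqref{budget} gives
\begin{equation}\label{small}
\sum_{i=1}^e\xi_i(x)<w\qquad\text{for all }x\in\cQ.
\end{equation}
Thus $\eta_i<w$ on $\cQ+\chi_i$, and so $\cQ+\chi_i\subset\cP$. Conversely, by \eqref{budget} each $y\in\cP$ has $\eta_i(y)\le w$ for some $i$, and then $y\in\cQ+\chi_i$. Therefore $\cP=\bigcup_i(\cQ+\chi_i)$.

Let $x\in\cQ$, let $j\ne k$, and put $\tilde x=x+\chi_k-\chi_j$. By \eqref{shift} we have $\xi_j(\tilde x)=\eta_j(x+\chi_k)=\xi_j(x)+\mu_{jk}$ and $\xi_k(x)=\xi_k(\tilde x)+\mu_{kj}$. Since $x+\chi_k\in\cP$, it follows from \eqref{hyp} that
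\begin{equation}\label{move}
\xi_j(x)+\mu_{jk}\le w\quad\Longrightarrow\quad\tilde x\in\cQ\quad\Longrightarrow\quad\xi_k(x)\ge\mu.
\end{equation}

\medskip
\noindent\textbf{Claim 2.} \emph{If $r=0$ and $e\ge3$, then \textup{(i)} holds.}
\smallskip

Let $\mathcal C$ be the set of $x\in\cQ$ such that $x+\chi_k-\chi_j\in\cQ$ for some $j\ne k$. We must show that $\mathcal C$ is empty, so suppose it is not. Fix $j\ne k$ with $\mu_{jk}=\mu$, and an index $i\notin\{j,k\}$. By transitivity, $\mu_{il}=\mu$ for some $l\ne i$. Let $x\in\mathcal C$ maximize $\xi_i$.

If $\xi_i(x)\le w-\mu$, then by \eqref{move} the point $x+\chi_l-\chi_i$ lies in $\cQ$, hence in $\mathcal C$, and has a larger value of $\xi_i$. So $\xi_i(x)>w-\mu$. By \eqref{small}, all the other $\xi$-values at $x$ are less than $\mu$. As $x\in\mathcal C$, the second implication in \eqref{move} now forces $\xi_i(x)\ge\mu$. Using \eqref{small} again, we get $\xi_j(x)<w-\mu$. Then \eqref{move} gives $\xi_k(x)\ge\mu$, although $k\ne i$. This contradiction proves Claim 2.

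\medskip
Next let $r=0$ and $e=2$. Then $\mu_{12}=\mu_{21}=\mu$, and adding $\nu$ increases $\xi_1$ by $\mu$ and decreases $\xi_2$ by $\mu$. On a coset of $\Z\nu$ which meets $\cQ$, the sum $\xi_1+\xi_2$ is a constant less than $w$. By the first implication in \eqref{move}, $\cQ$ contains every point of this coset at which $\xi_1,\xi_2\ge0$. So it meets the coset in a progression
$$
x,\ x+\nu,\ \dots,\ x+(n_0-1)\nu.
$$
With $y=x+\chi_1$, the corresponding part of $\cP$ is $y,y+\nu,\dots,y+n_0\nu$. The corresponding parts of $\cD_2$ and $\cD_1$ are $\{y\}$ and $\{y+n_0\nu\}$. By \eqref{hyp},
$$
(\xi_1+\xi_2)(x)\ge(n_0-1)\mu,\qquad(\eta_1+\eta_2)(y)>2w-n_0\mu.
$$
If two cosets gave different values of $n_0$, the point $x$ of the longer progression and the point $y$ of the shorter would violate \eqref{budget}. So $n_0$ is the same for all cosets. If $n_0=1$, we have (i). Otherwise we have (iii) with $n=n_0$.

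Finally let $r=e-1$, and apply the above after the substitution \eqref{sym}. We obtain $\eta_i<w$ on $\cP$ and $\cQ=\bigcup_i(\cP-\chi_i)$. For $e\ge3$ the union is disjoint, which is (ii). For $e=2$ we have $\ell_1(\nu)>0$. The sets $\cP$ and $\cQ$ consist of progressions of $n_0$ and $n_0+1$ terms respectively, at most one in each coset, and $\cD_1-\chi_1=\cD_2-\chi_2-n_0\nu$. This gives (iii) with $n=-(n_0+1)$.
\end{proof}

\begin{lemma}\label{laurent}
Let $(P,Q,\gamma)$ be admissible, with $P,Q\in R$ supported in $X^+$. Then it is of type \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{lemma}

\begin{proof}
Put $\cQ=\supp Q$ and $\cP=\supp(P-\gamma)$. The term $P_0$ of exponent $0$ is invariant, so $\cP=\supp(P-\sigma\gamma)$ for every $\sigma\in\cG$. Both sets are non-empty, $\cG$-stable and contained in $X^+$. Let $h=\lambda(Q)\ge0$ and $h^*=h+\ell(\chi)$, and use the notation of Lemma \ref{comb}. Since $\lambda(D)<-h$, we have $\ell(\sigma^{-1}y)<-h$ for $y\in\supp\sigma D$. In other words,
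\begin{equation}\label{coef}
Q_{y-\sigma\chi}\,\sigma\theta=(P-\sigma\gamma)_y\qquad\text{whenever }\ell(\sigma^{-1}y)\ge-h.
\end{equation}
A point $y$ maximizing $\ell$ on $\cP$ has $\ell(y)\ge0$, so $y-\chi\in\cQ$ by \eqref{coef}. Hence
\begin{equation}\label{hstar}
0\le\max_{\cP}\ell\le h^*.
\end{equation}
Also $\cD_i\subset\supp\sigma D$ for every $\sigma\in\sigma_i\cH$. Averaging over $\sigma_i\cH$, we see that \eqref{hyp} holds.

\medskip
\noindent\textbf{Claim.} \emph{If $\zeta=(P-\gamma)/\theta$ is fixed by $\cH$, and $Q=\sum_i\zeta^{(i)}$ with the summands having disjoint supports, then the triple is of type \textup{(b)}.}
\smallskip

Here $D=\theta\sum_{i\ge2}\zeta^{(i)}$, so $e\ge2$ and
$$
b:=\max_{i\ge2}\lambda(\zeta^{(i)})=\lambda(D)-\lambda(\theta)<-h^*\le0.
$$
Thus $\lambda(\zeta)=h$. As $\supp\zeta\subset\cQ\subset X^+$, \eqref{norm} gives $h+(e-1)b\ge0$. Hence $h\ge-b>h^*\ge0$, so that $\lambda(\zeta)>0$ and $\lambda(\theta)<0$. Finally,
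$$
(e-1)\lambda(D)=(e-1)(b+h^*-h)\ge-eh.
$$
This proves the Claim.

\medskip
Suppose that $\cP=\{0\}$. By \eqref{coef} we have $\zeta=Q_{-\chi}$, which is fixed by $\cH$. Every orbit in $\cQ$ contains a point $x$ with $\ell(x)\ge0$. Then $\ell(x+\chi)\ge h^*-h\ge-h$, so $x+\chi\in\cP$ by \eqref{coef}. Thus $\cQ=\{-\chi_1,\dots,-\chi_e\}$, and the Claim applies.

We may therefore assume that the convex hull of $\cP$ has a vertex $y\ne0$. By Lemma \ref{comb}, $\eta_k(y)\le w/2$ for some $k$. Now $\eta_k(y)$ is the mean of the numbers $h^*-\ell(\sigma^{-1}y)$, $\sigma\in\sigma_k\cH$, which are non-negative by \eqref{hstar}. So more than half of them are at most $w$. For these $\sigma$, \eqref{coef} reads
$$
Q_{y-\chi_k}\,\sigma\theta=P_y\ne0.
$$
Thus $\sigma\theta$ is constant on more than half of $\sigma_k\cH$. The stabilizer of $\theta$ is therefore a subgroup of $\cH$ of index less than $2$, and so $\cH$ fixes $\theta$. Taking $y=0$ and $\sigma\in\cH$ in \eqref{coef}, we find that $\cH$ fixes $\gamma$, and hence $D$.

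It follows, by averaging, that $\eta_i>w$ on $\supp D^{(i)}$. If $e=1$, then $\eta_1\le w$ on $\cP\cup(\cQ+\chi)$ by \eqref{budget}, which would give $D=0$. So $e\ge2$, and Lemma \ref{comb} shows that $\supp D^{(i)}=\cD_i$. That is, $Q\theta^{(i)}$ and $P-\gamma^{(i)}$ have the same term at each common point of their supports. We consider the three alternatives of that lemma.

\medskip
\noindent\textbf{Case (i).} Since $\eta_i(0)=h^*\le w$, the point $0$ lies in no $\cD_i$. If it were in $\cP$, it would lie in all the disjoint sets $\cQ+\chi_i$. Hence $0\notin\cP$, so $\gamma=P_0$ is invariant, and $P-\gamma=\sum_iQ\theta^{(i)}$. Then $D=-\sum_{i\ge2}Q\theta^{(i)}$, so $\lambda(Q\theta^{(i)})\le\lambda(D)<0$ for $i\ge2$. As $\supp Q\theta\subset X^+$, \eqref{norm} gives $\lambda(Q\theta)>0$. The triple is of type (a).

\medskip
\noindent\textbf{Case (ii).} Here $Q=\sum_i(P-\gamma^{(i)})/\theta^{(i)}$ with disjoint supports, and the Claim applies.

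\medskip
\noindent\textbf{Case (iii).} We have $[\omega]=\nu$. As $\cH$ fixes $\nu$, we get $\lambda(\omega^n)=\ell_1(n\nu)<0$. The element $D-\omega^nD'$ is supported in $\cD_1$, so it has at most one term in each coset of $\Z\nu$. Moreover,
$$
D-\omega^nD'-(\gamma-\gamma')=Q\theta(1-\omega)+(1-\omega^n)D'
$$
is divisible by $1-\omega$ in $R$, and hence so is its part in each coset of $\Z\nu$. But $1-\omega$ divides no monomial. Therefore $D-\omega^nD'=c\omega^m$ with $c\in\FF$ and $m\in\Z$, and reduction modulo $1-\omega$ gives $c=\gamma-\gamma'$. Applying $\sigma_2$ and multiplying by $-\omega^n$, we also get $D-\omega^nD'=(\gamma-\gamma')\omega^{n-m}$. So $n=2m$ if $\gamma\ne\gamma'$.

It remains to check the inequality in type (c). Put $\mu=|\ell_1(\nu)|$ and take $y\in\cD_2$. The form $\ell_1+\ell_2$ vanishes at $\nu$, so it is non-negative at $y\in\cP+\Z\nu$. Since $\ell_i\le\lambda(D)$ on $\cD_i$,
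$$
2\lambda(D)\ge\ell_1(y+n\nu)+\ell_2(y)\ge-|n|\mu.
$$
On $\cQ$ we have $0\le\xi_1\le\xi_1+\xi_2\le2h$, so the progression in $\cQ$ gives $2h\ge(|n|-1)\mu$. Hence $(|n|-1)\lambda(D)+|n|h\ge0$, and the triple is of type (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $E=q\theta+\beta-p$. Since $q$ is a sequence of non-zero integers, $\lambda(q)\ge0$ and $\lambda(E)<0$. We apply Lemma \ref{boxes} to $(z_1,z_2,z_3)=(p,q,1)$, with
$$
z_{v,1}=p-q\rho_v\theta-\rho_v\beta=-\rho_vE\quad(v\in M_\infty),\qquad z_{v,1}=p-\beta\quad(v\in S\setminus M_\infty).
$$
At the finite places all the $\lambda_v(z_{v,i})$ are at most $0$. By \eqref{arch}, the sum in Lemma \ref{boxes}(i) is at most $\lambda(E)+\lambda(q)<0$. So $p,q,1$ are linearly dependent over $\Frac R$. If they span a space of dimension $1$, then $p,q\in R$ by Lemma \ref{quot}. Their supports lie in $X^+$, and Lemma \ref{laurent} finishes the proof. We may thus assume that their relations are generated by a single one,
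\begin{equation}\label{rel}
Ap+Bq+C=0,\qquad\mathbf a=(A,B,C)\in R^3,\quad(A,B)\ne(0,0).
\end{equation}

We first normalize $\mathbf a$. After multiplication by a monomial, the finite set $\supp A\cup\supp B\cup\supp C$ has barycentre $0$. For $\sigma\in\cG$, the vector $\sigma\mathbf a$ is another generator, so $\sigma\mathbf a=t_\sigma\mathbf a$ with a monomial $t_\sigma$. Comparing barycentres gives $t_\sigma\in\FF^\times$. The matrix $(\sigma c_j)$ is invertible for a $\Q$-basis $(c_j)$ of $K$, so $\sum_\sigma\sigma(c)t_\sigma\ne0$ for some $c\in K$. Replacing $\mathbf a$ by $\sum_\sigma\sigma(c\mathbf a)$, we may assume that $A,B,C$ are invariant. For finite $v\in S$, the number $\max\{\lambda_v(A),\lambda_v(B)\}$ now depends only on the rational prime below $v$. Multiplying $\mathbf a$ by a sequence of products of suitable integral powers of these primes, we arrange that
$$
\max\{\lambda_v(A),\lambda_v(B)\}=0\qquad(v\in S\setminus M_\infty).
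$$
Then $\lambda_v(C)\le0$ at these places by \eqref{rel}, so $A,B,C$ are supported in $X^+$.

If $g\in R$ divides $A$ and $B$, then $C/g\in\cO\cap\Frac R=R$ by \eqref{rel} and Lemma \ref{quot}. Since $\mathbf a$ is a generator, we conclude that
\begin{equation}\label{coprime}
\text{every common divisor of $A$ and $B$ in $R$ is a monomial.}
\end{equation}

Put $D=A\theta+B$ and $F=A\beta+C$, so that
\begin{equation}\label{ident}
AE=qD+F.
\end{equation}
In Lemma \ref{boxes}(ii), the coefficients $a_{v,i}$ are $A,\rho_vD,\rho_vF$ at an archimedean place, and $A,B,F$ at a finite place. At each finite place choose $j(v)\in\{1,2\}$ with $\lambda_v(a_{v,j(v)})=0$. At the archimedean places take $j(v)$ constant, equal in turn to $1$, $2$ and $3$. We obtain
\begin{equation}\label{transfer}
\lambda(A)\le\lambda(q),\qquad\lambda(D)\le\lambda(E),\qquad\lambda(F)\le\lambda(E)+\lambda(q)<0.
\end{equation}
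The last inequality shows that
\begin{equation}\label{Cx}
C_x=-\beta A_x\qquad\text{whenever }\ell(x)\ge0.
\end{equation}
Every orbit in $X^+$ contains such a point, so $\supp C\subset\supp A$. We have $A\ne0$, as otherwise $B=D$ would violate \eqref{norm}.

If $\beta$ is invariant, then so is $F$, and $F=0$ by \eqref{norm}. Thus
\begin{equation}\label{rat}
A(p-\beta)=-Bq,\qquad AE=qD\qquad(\beta\text{ invariant}).
\end{equation}
If $\beta$ is not invariant, then no point $x\in\supp A$ is fixed by $\cG$. Indeed, such a point would have $\ell(x)\ge0$, and $\beta=-C_x/A_x$ would be invariant. In particular $A$ is then not a monomial, and by \eqref{coprime} it does not divide $B$.

In both situations we find that $B\ne0$ and $D\ne0$. By \eqref{transfer}, the triple $(-B,A,0)$ is admissible, and Lemma \ref{laurent} applies to it. We show that $(p,q,\beta)$ has the same type. By \eqref{transfer}, the inequalities relating $\lambda(D)$ and $\lambda(A)$ in types (b) and (c) imply those for $\lambda(E)$ and $\lambda(q)$, so only the other conditions need to be checked.

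\medskip
\noindent\textbf{Case (a).} Here $-B=A\sum_i\theta^{(i)}$, so $A$ divides $B$, and $\beta$ must be invariant. By \eqref{rat}, $p-\beta=q\sum_i\theta^{(i)}$ and $E=-q\sum_{i\ge2}\theta^{(i)}$. Lemma \ref{gauss} gives $\lambda(q\theta^{(i)})\le\lambda(E)<0$ for $i\ge2$. Also $\lambda(q\theta)\ge\lambda(A\theta)>0$.

\medskip
\noindent\textbf{Case (b).} The element $t=-B/\theta$ is fixed by $\cH$, hence so is $\theta$, and $A=\sum_it^{(i)}$ is divisible by $B$. By \eqref{coprime}, $B$ is an invariant monomial, and $\lambda(B)\ge0$. The terms of $A$ are therefore the monomials $t^{(i)}$, and $\lambda(A)=\lambda(t)>0$. By \eqref{Cx}, $C_{[t]}=-\beta t$. As $\cH$ fixes $[t]$ and $C$ is invariant, $\cH$ fixes $\beta$, and $C=-\sum_i\beta^{(i)}t^{(i)}$. Dividing \eqref{rel} by $B$, we get
$$
q=\sum_{i=1}^e\zeta^{(i)},\qquad\zeta=(p-\beta)/\theta.
$$
By \eqref{ident} and \eqref{transfer}, $\lambda(qD)<0$. Since $D=-B\theta\sum_{i\ge2}1/\theta^{(i)}$, it follows that $\lambda(q\theta/\theta^{(i)})<0$ for $i\ge2$. Next, $\lambda(q\theta)\ge\lambda(A\theta)=\lambda(B)\ge0$. So the identity $p-\beta^{(i)}=q\theta+(\beta-\beta^{(i)})-E$ gives $\lambda(p-\beta^{(i)})\le\lambda(q\theta)$. Hence $\lambda(\zeta^{(i)})<0$ for $i\ge2$, and $\lambda(\zeta)=\lambda(q)\ge\lambda(A)>0$.

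\medskip
\noindent\textbf{Case (c).} Here $D=\omega^nD'$. If $\beta$ is invariant, \eqref{rat} gives $E=\omega^nE'$, as required. Suppose that it is not. Put $\Phi_j=(1-\omega^j)/(1-\omega)\in R$ for $j\in\Z$. Then $\Phi_{n+1}-\omega\Phi_n=1$, and the equation $D=\omega^nD'$ becomes $A\theta\Phi_{n+1}=-B\Phi_n$. So $g=-B/\theta-\omega A$ satisfies
$$
A=g\Phi_n,\qquad B=-g\theta\Phi_{n+1}.
$$
By \eqref{coprime}, $g$ is a monomial. Thus $\supp A$ is a progression of $|n|$ terms with difference $\nu=[\omega]$. Its midpoint $x_0\in X^+$ is fixed by $\cG$, so $\ell(x_0)\ge0$ and $x_0\notin\supp A$. Hence $n=2m$ is even.

Write $A=A^++\omega^mA^+$ with $A^+=g\Phi_m$. The two summands are supported on the two halves of the progression. Since $\lambda(\omega^m)<0$, we have $\ell>\ell(x_0)\ge0$ on $\supp A^+$. The group $\cH$ fixes each point of the progression, and $\sigma_2$ reverses it. So $\cH$ fixes $A^+$, and $(A^+)'=\omega^mA^+$. By \eqref{Cx}, the part of $C$ on $\supp A^+$ is $-\beta A^+$. As $C$ is invariant, $\cH$ fixes $\beta$, and $C=-\beta A^+-\beta'\omega^mA^+$. Therefore
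$$
F=(\beta-\beta')\omega^mA^+,\qquad F'=-(\beta-\beta')A^+.
$$
Now \eqref{ident} gives
$$
A(E-\omega^nE')=F-\omega^nF'=(\beta-\beta')\omega^mA,
$$
which is the required identity.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}]
Call a solution of \eqref{main} with $p\ne\beta$ \emph{sporadic} if it has none of the properties listed in the relevant theorem. It suffices to prove the bound of Theorem \ref{thm4} for sporadic solutions. Indeed, for fixed $\delta$ and $\beta$ that bound leaves finitely many pairs $(u,q)$ by Northcott's theorem, and each pair allows at most two values of $p$.

Choose $K$ containing $L$ and $\Gamma$, and $S$ such that $\Gamma$ consists of $S$-units. If no constant $c$ exists, then for each $s\in\mathbb N$ there are $\delta_s\in L^\times$, $\beta_s\in L$ and a corresponding sporadic solution $(u_s,q_s,p_s)$ with
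$$
N_s:=\log\bigl(H(u_s)|q_s|\bigr)>s\log\bigl(2H(\delta_s)H(\beta_s)\bigr).
$$
We use the construction of Section 2 with these $N_s$, and denote the sequences by $\delta,\beta,u,q,p$. Then $\delta,\beta\in\FF$, and $u$ and $\theta=\delta u$ are monomials with the same exponent $\chi$. Also $q\in\KK$, and $p\in\KK$ because $|p_s|\le|q_s\theta_s|+|\beta_s|+1$. Put $E=q\theta+\beta-p$ and $\tau=\lim N_s^{-1}\log H(u_s)$. The numbers $\tau$ and $\lambda(q)$ are non-negative with sum $1$, and \eqref{main} gives
\begin{equation}\label{limit}
\lambda(E)\le-\eps\tau-\kappa\lambda(q).
\end{equation}
Thus $\lambda(E)+\lambda(q)\le-\min\{\eps,\kappa-1\}<0$. By Lemma \ref{key}, the triple $(p,q,\beta)$ is of type (a), (b) or (c).

In particular $e\ge2$, so $\chi\ne0$ and $\tau>0$. By \eqref{limit}, $\lambda(E)<-\kappa\lambda(q)$. In type (b) this yields
$$
0\le(e-1)\lambda(E)+e\lambda(q)<\bigl(e-\kappa(e-1)\bigr)\lambda(q),
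$$
so $e/(e-1)>\kappa$. In type (c) we get $|n|/(|n|-1)>\kappa$ in the same way.

As $\cG$ is finite, any $z\in\KK$ has the same stabilizer as $z_s$ for almost all $s$. The stabilizer of $u$ is contained in $\cH$. So the fixed field $K^{\cH}$, which has degree $e$, lies in $\Q(u_s)$ for almost all $s$. The following statements also hold for almost all $s$.

In type (b), we have $|\theta_s|<1$ and $|\zeta_s|>1>|\zeta_s^{(i)}|$ for $i\ge2$. Hence $\zeta_s$ generates $K^{\cH}$ and has trace $q_s$. This is (I).

In type (a), $\beta_s$ is rational, and the same argument applied to $q_s\theta_s$ gives (III).

In type (c), we have $|\theta_s'|\ne|\theta_s|$, so $K^{\cH}=\Q(\theta_s)$ is a real quadratic field. It contains $\beta_s$. If $\beta=\beta'$, then $\beta_s$ is rational, and the equation $E=\omega^nE'$ is the formula in (IV). If $\beta\ne\beta'$, then $\Q(\beta_s)=K^{\cH}$ and $n=2m$. The identity of type (c) can be written as
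$$
E\omega^{-m}-\beta=E'\omega^m-\beta'.
$$
So $E_s\omega_s^{-m}-\beta_s$ is rational, which is (II).

In every case almost all of our solutions fail to be sporadic. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\kappa=2$ in Theorem \ref{thm2}. Since $e/(e-1)\le2$ and $2|m|/(2|m|-1)\le2$, neither (I) nor (II) can occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume that $\alpha$ is algebraic. For each fixed $n$ there are only finitely many $q$, by Theorem \ref{thm2} applied to the trivial group with $\delta\alpha^n$ in place of $\delta$. So $n$ is unbounded. Choose $\eps'>0$ with $H(\alpha)^{\eps'}\le2^\eps$, and apply Theorem \ref{thm2} to the group generated by $\alpha$, with $\eps'$ and $\kappa=1+\eps$. For large $n$ we have $|\delta\alpha^n|>1$, which excludes (I). Hence (II) holds for two values $n_1<n_2$. Then $\Q(\beta)$ is real quadratic and contains $\alpha^{n_2-n_1}$.
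\end{proof}

\noindent\textbf{Sharpness of the exponents.} Let $\beta$ be any algebraic number, let $e\ge2$, and let $1<\kappa<\kappa_1<e/(e-1)$. By Dirichlet's theorem, a totally real field of degree $e$ contains arbitrarily large units $\alpha>1$ whose other conjugates are $O(\alpha^{-1/(e-1)})$. Fix one whose other conjugates have modulus at most $\alpha^{1-\kappa_1}$, and let $\Gamma$ be generated by $\alpha$. Fix an integer $p$ with $|p-\beta|>1$, and put
$$
\delta=p-\beta,\qquad u=\alpha^{-j},\qquad q=\Tr(\alpha^j).
$$
As $j\to\infty$ we have $q\sim\alpha^j$, $H(u)\le\alpha^j$ and
$$
0<|\delta qu+\beta-p|=|\delta|\alpha^{-j}|q-\alpha^j|\ll\alpha^{-\kappa_1j}.
$$
For $0<\eps<\kappa_1-\kappa$ and all large $j$, these are solutions of \eqref{main} with $|\delta qu|>1$. They satisfy (I) with the given $e$. The case $e=2$ shows that the exponent in Theorem \ref{thm1} is optimal for every $\beta$.

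Next let $\beta$ be a real quadratic irrational which is an algebraic integer, and let $m\ge1$. Take $\delta=1$, and let $u$ run through the positive powers of a unit $\alpha>1$ of norm $1$ in $\Q(\beta)$. With the trace taken from $\Q(\beta)$ to $\Q$, put
$$
q=-\Tr\Bigl(\beta\sum_{i=1}^mu^{1-2i}\Bigr),\qquad p=-\Tr\Bigl(\beta\sum_{i=1}^mu^{-2i}\Bigr).
$$
Since $u'=u^{-1}$, we find that $qu+\beta-p=\beta u^{-2m}=\beta(u'/u)^m$ and $|q|\asymp u^{2m-1}$. Thus, whenever $\kappa<2m/(2m-1)$ and $\eps$ is small enough, \eqref{main} has infinitely many solutions satisfying (II) with the given $m$.

\end{document}
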